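\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ev}{ev}
\newcommand{\s}{\subseteq}
\newcommand{\F}{\mathbb F}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\newcommand{\ch}{\textsf{\textup{CH}}}
\newcommand{\gch}{\textsf{\textup{GCH}}}

\numberwithin{equation}{section}

\title{A nontopologizable solvable group in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

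\begin{document}

\begin{abstract}
Markov asked in the 1940s whether every infinite group carries a nondiscrete Hausdorff group topology,
and whether a set that is closed in all Hausdorff group topologies must be algebraic.
For abelian groups both answers are affirmative.
The known counterexamples come from small cancellation theory and from Burnside groups.

Here we construct, in $\zfc$, a solvable group of exponent $12$ and size $\aleph_1$ whose only Hausdorff group topology is discrete.
In particular, an infinite locally finite group need not be topologizable.
We also answer Markov's second question in the negative for nilpotent groups, a case asked about by Dikranjan and Shakhmatov.
Under the generalized continuum hypothesis, the sizes of infinite nontopologizable solvable groups are exactly the successor cardinals.
\end{abstract}

\maketitle

\section{Introduction}
For a prime $p$, the subgroups $p^n\mathbb Z$ form a base at zero for a nondiscrete Hausdorff group topology on $\mathbb Z$.
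In \cite{KS53}, Kert\'esz and Szele showed that every infinite abelian group has a topology of this sort.
The problem for arbitrary groups is due to Markov, who related it to the solution sets of equations.

\begin{definition}
A group $G$ is \emph{topologizable} if it admits a nondiscrete Hausdorff group topology.

A subset of $G$ is \emph{unconditionally closed} if it is closed in every Hausdorff group topology on $G$.
It is \emph{algebraic} if it is an intersection of finite unions of sets of the form
$$\{x\in G\mid g_0x^{\varepsilon_1}g_1\cdots x^{\varepsilon_n}g_n=1\},$$
where $g_0,\ldots,g_n\in G$ and $\varepsilon_1,\ldots,\varepsilon_n\in\{1,-1\}$.
\end{definition}

Algebraic sets are unconditionally closed, and Markov \cite{Mar46} proved the converse for countable groups.
He asked whether the converse always holds, and whether every infinite group is topologizable.

Both questions turned out to have negative answers.
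Shelah \cite{She80} built an infinite nontopologizable group from the Continuum Hypothesis ($\ch$), and Hesse \cite{Hes79} built one in $\zfc$.
A countable example was found by Ol'shanski\u{\i} \cite{Ols80}, and further ones appear in \cite{KT05,KOO13}.
For unconditionally closed sets that are not algebraic, see \cite{Hes79,Sip06,PR23}.
All of these examples rest on small cancellation theory or on the theory of Burnside groups.
For groups closer to abelian or finite ones, the known results are positive.
Belyaev \cite{Bel95} proved that every countably infinite locally finite group is topologizable,
and in an abelian group every unconditionally closed set is algebraic (see \cite{DS08,DS10}).

\medskip

This leaves the following questions:
\begin{enumerate}
\item Is every infinite solvable group topologizable? Is every infinite locally finite group?
\item Is every unconditionally closed subset of a nilpotent group algebraic?
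\end{enumerate}
Question (2) is one half of a question of Dikranjan and Shakhmatov \cite[Question~12.1]{DS10}.
The other half concerns precompact topologies, and was answered by Dikranjan and Toller \cite{DT12}.
To the best of our knowledge, (1) and (2) have remained open, and no infinite amenable group was known to be nontopologizable.
We settle both parts of (1) with a single group.

\begin{mainthm}\label{thma}
For every infinite regular cardinal $\lambda$, there is a nontopologizable group $G$ of size $\lambda^+$ and exponent $12$
that has a central subgroup $Z$ of order $3$ with $G/Z$ metabelian.

In particular, there is a nontopologizable group of size $\aleph_1$ that is solvable and locally finite.
\end{mainthm}

The proof adapts the idea by which Po\'or and Rinot \cite{PR23} removed $\ch$ from Shelah's construction.
They impose relations on pairs of ordinals under the guidance of two maps.
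A coloring witnessing a negative square-bracket partition relation says which relation to impose,
and a subadditive unbounded map says at which stage to impose it.
We keep this schedule, but each small cancellation amalgam is replaced by one linear condition on a functional.
The functional gives an invariant alternating form on a commutative group algebra, and the form gives a central extension of a metabelian group.
As in \cite{She80}, large neighborhoods of the identity are then ruled out by the relations, and small ones by conjugation.

Central extensions of this shape go back to Hall \cite{Hal54}.
Alternating forms on uncountable spaces with no uncountable totally isotropic subspace were constructed by Ehrenfeucht and Faber \cite{EF72} from $\ch$,
and by Shelah and Stepr\={a}ns \cite{SS87} in $\zfc$.
The extraspecial groups that these forms define are topologizable, like all infinite nilpotent groups.
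The new point in Theorem~\ref{thma} is that the form is invariant under a large abelian group.
Without the invariance, a variant of the construction answers Question (2).

\begin{mainthm}\label{thmb}
For every infinite regular cardinal $\lambda$, there is a nilpotent group of class two and size $\lambda^+$
with a normal subgroup that is unconditionally closed but not algebraic.
The group may be taken to be torsion-free, or to have exponent $p$ for any odd prime $p$.
\end{mainthm}

The failure of Ramsey's theorem at $\lambda^+$ is essential to Theorem~\ref{thma}.
Using the theorems of Ramsey and of Erd\H{o}s and Rado, we show that a solvable group is topologizable whenever its size is $\aleph_0$ or any other strong limit cardinal.
Under the Generalized Continuum Hypothesis ($\gch$), the two results together cover all cardinals.

\begin{mainthm}\label{thmc}
Assuming $\gch$, the following are equivalent for an infinite cardinal $\kappa$:
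\begin{itemize}
\item some solvable group of size $\kappa$ is nontopologizable;
\item $\kappa$ is a successor cardinal.
\end{itemize}
\end{mainthm}

Two more features of the group $G$ of Theorem~\ref{thma} deserve mention.
Its derived length is three, which is the least possible (Lemma~\ref{sources}).
Also, the set $G\setminus\{1\}$ is unconditionally closed but not algebraic (Theorem~\ref{zariski}),
so no finite system of inequations accounts for the lack of topologies.

\subsection{Organization of this paper}
Section~\ref{prelim} collects notation and standard facts.

In Section~\ref{forms}, we reduce Theorems \ref{thma} and \ref{thmb} to the existence of suitable bilinear forms.

In Section~\ref{interlude}, we combine a strong coloring with a transitive map to obtain the schedule for our recursion.

In Section~\ref{construction}, we construct the forms.

In Section~\ref{limits}, we treat strong limit cardinals and deduce Theorem~\ref{thmc}.

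\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
We write $[X]^\mu$ and $[X]^{<\mu}$ for the families of subsets of $X$ of size $\mu$ and of size less than $\mu$.
The value of a map $c$ at a pair of ordinals $\alpha<\beta$ is written $c(\alpha,\beta)$.
An infinite cardinal $\kappa$ is a \emph{strong limit} if $2^\nu<\kappa$ for all $\nu<\kappa$; this includes $\kappa=\aleph_0$.
In a group, $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$. The derived subgroup and the center of $N$ are $N'$ and $Z(N)$.

The following three classical theorems may be found in \cite{EHMR84}.

\begin{fact}\label{classical}
Let $\kappa$ be a regular uncountable cardinal, and let $|A|=\kappa$.
\begin{enumerate}
\item \textup{($\Delta$-system lemma)} If $\langle s_\alpha\mid\alpha\in A\rangle$ is a family of finite sets,
then there are $A^*\in[A]^\kappa$ and a set $s$ with $s_\alpha\cap s_\beta=s$ for all distinct $\alpha,\beta\in A^*$.
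\item \textup{(Free set theorem)} If $\lambda<\kappa$ and $F:A\to[A]^{<\lambda}$,
then there is $A^*\in[A]^\kappa$ with $\alpha\notin F(\beta)$ for all distinct $\alpha,\beta\in A^*$.
\item \textup{(Erd\H{o}s--Rado theorem)} If $\nu$ is infinite and $1\le r<\omega$,
then every coloring of the $r$-element subsets of $\beth_{r-1}(\nu)^+$ by $\nu$ colors has an infinite homogeneous set.
\end{enumerate}
\end{fact}

\subsection{Group topologies}
A group $G$ is nontopologizable if and only if $G\setminus\{1\}$ is unconditionally closed.
Thus, by Markov's theorem \cite{Mar46}, a countable group $G$ is nontopologizable if and only if $G\setminus\{1\}$ is algebraic.

To produce topologies we use the usual criterion.
Let $\mathcal U$ be a filter base on $G$ with $\bigcap\mathcal U=\{1\}$ and $\{1\}\notin\mathcal U$.
Suppose that for all $U\in\mathcal U$ and $g\in G$ there is $U_1\in\mathcal U$ with $U_1U_1^{-1}\s U$ and $(U_1)^g\s U$.
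Then $\mathcal U$ is a base at $1$ for a nondiscrete Hausdorff group topology on $G$.

The next lemma is standard.

\begin{lemma}\label{sources}
A group $G$ is topologizable in each of the following cases:
\begin{enumerate}
\item $G$ has an infinite abelian normal subgroup;
\item $G$ has an infinite subgroup $M$ such that $[M,G]$ is finite.
\end{enumerate}
In particular, infinite metabelian groups and infinite nilpotent groups are topologizable.
\end{lemma}
\begin{proof}
The \emph{Bohr topology} of an infinite abelian group $A$ is the one induced by all homomorphisms from $A$ to the circle.
It is Hausdorff, nondiscrete and invariant under automorphisms, and subgroups of finite index are open in it.
In Case (1), apply the criterion to the Bohr neighborhoods of $1$ in the given subgroup.

In Case (2), the centralizer $C_M(g)$ has finite index in $M$ for every $g\in G$.
A maximal abelian subgroup $A$ of $M$ equals $C_M(A)$, so it cannot be finite.
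Each $g\in G$ centralizes a subgroup of finite index in $A$, and hence the criterion applies to the Bohr neighborhoods of $1$ in $A$.

An infinite metabelian group satisfies (1) if $G'$ is infinite, and otherwise it satisfies (2) with $M=G$.
An infinite nilpotent group satisfies (2), with $M$ the first infinite term of the upper central series.
\end{proof}

\subsection{Heisenberg groups}
Let $V$ be a vector space over a field $\F$ of characteristic different from $2$, and let $B$ be an alternating bilinear form on $V$.
We denote by $E(V,B)$ the group with underlying set $V\times\F$ and multiplication
$$(u,a)(v,b)=(u+v,\ a+b+B(u,v)).$$
In this group, $(u,a)^n=(nu,na)$ for all $n\in\mathbb Z$, and
\begin{equation}\label{comm}
[(u,a),(v,b)]=(0,2B(u,v)).
\end{equation}
So $E(V,B)$ is nilpotent of class at most two. It has exponent $p$ if $\F$ has characteristic $p>0$, and is torsion-free otherwise.

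For $X\s V$, let $X^\perp=\{v\in V\mid B(u,v)=0\text{ for all }u\in X\}$.
By \eqref{comm}, the centralizer of $X\times\F$ is $X^\perp\times\F$.

\section{Finding the right form}\label{forms}
In this section, $\kappa$ is a regular uncountable cardinal.
The main results are Lemmas \ref{solvable} and \ref{nilpotent}, which isolate what the recursion of Section~\ref{construction} has to achieve.

\subsection{An invariant form}
Write $\F_9=\F_3[\iota]$, where $\iota^2=-1$, and let $\overline{a+b\iota}=a-b\iota$ for $a,b\in\F_3$.
Consider the commutative ring
$$R=\F_9[x_\alpha\mid\alpha<\kappa]\big/(x_\alpha^2-1\mid\alpha<\kappa).$$
The \emph{monomials} $x_s=\prod_{\alpha\in s}x_\alpha$, for $s\in[\kappa]^{<\omega}$, form an $\F_9$-basis of $R$, and they form a group under multiplication.
Conjugating the coefficients defines a ring automorphism $u\mapsto\bar u$ of $R$.

For $u\in R$, let $\var(u)$ be the union of all $s$ such that $x_s$ has a nonzero coefficient in $u$.
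For $\beta<\kappa$, let $R_\beta=\{u\in R\mid\var(u)\s\beta\}$.
An $\F_9$-linear map $f:R\to\F_9$ is \emph{real} if it sends every monomial into $\F_3$.
In this case, $f(\bar u)=\overline{f(u)}$ for all $u\in R$.

\begin{lemma}\label{solvable}
Suppose that $f:R\to\F_9$ is a real linear map such that:
\begin{itemize}
\item[$(\star)$] for every $X\in[R]^\kappa$, there are $u,v\in X$ with $f(\bar uv)\neq0$.
\end{itemize}
Then there is a nontopologizable group $G$ of size $\kappa$ and exponent $12$
that has a central subgroup $Z$ of order $3$ with $G/Z$ metabelian.
\end{lemma}
\begin{proof}
For $u,v\in R$, let $B(u,v)\in\F_3$ be the coefficient of $\iota$ in $f(\bar uv)$.
Then $B$ is $\F_3$-bilinear, and it is alternating because $f(\bar uu)$ is fixed by conjugation.
Since $\iota(a+b\iota)=-b+a\iota$, we have
\begin{equation}\label{reim}
f(\bar uv)=B(u,\iota v)+B(u,v)\iota.
\end{equation}
Let $\Gamma$ be the group of units of $R$ generated by $\iota$ and the monomials.
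It is abelian of exponent $4$.
Every $\gamma\in\Gamma$ satisfies $\bar\gamma\gamma=1$, so that $B(\gamma u,\gamma v)=B(u,v)$.
Viewing $R$ as a space over $\F_3$, we may therefore form
$$E=E(R,B)\qquad\text{and}\qquad G=E\rtimes\Gamma,$$
where $\gamma(u,a)\gamma^{-1}=(\gamma u,a)$.
Clearly $|G|=\kappa$, the subgroup $Z=\{0\}\times\F_3$ is central in $G$, and $G/Z\cong R\rtimes\Gamma$ is metabelian.
As $E$ has exponent $3$ and $\Gamma$ has exponent $4$, the exponent of $G$ is $12$.

Fix a Hausdorff group topology on $G$. We shall show that it is discrete.

\begin{claim}
There is a neighborhood $U^*$ of $1$ with $U^*\cap E=\{1\}$.
\end{claim}
\begin{proof}
The set $O=G\setminus(Z\setminus\{1\})$ is an open neighborhood of $1$.
By continuity, there is a neighborhood $U\s O$ of $1$ such that $[g,h]$ and $[g,\iota h\iota^{-1}]$ lie in $O$ for all $g,h\in U$.
Let
$$X=\{u\in R\mid (u,a)\in U\text{ for some }a\in\F_3\}.$$
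By \eqref{comm}, $B(u,v)=B(u,\iota v)=0$ for all $u,v\in X$.
By \eqref{reim} and $(\star)$, it follows that $|X|<\kappa$, so that $X\s R_\beta$ for some $\beta<\kappa$.
Let $\gamma=x_\beta\in\Gamma$ and $U^*=U\cap\gamma U\gamma^{-1}$.
If $(u,a)\in U^*\cap E$, then $u\in R_\beta\cap x_\beta R_\beta=\{0\}$.
Hence $U^*\cap E\s Z\cap O=\{1\}$.
\end{proof}

Let $y=(x_\emptyset,0)\in E$, where $x_\emptyset$ is the unit of $R$.
The map $g\mapsto[g,y]$ is continuous, sends $1$ to $1$, and takes its values in $E$.
By the claim, the centralizer $C_G(y)$ is a neighborhood of $1$.
If $g\in E\gamma$ with $\gamma\in\Gamma$, then the first coordinate of $gyg^{-1}$ is $\gamma$.
Therefore $C_G(y)\s E$, and $U^*\cap C_G(y)=\{1\}$ is a neighborhood of $1$.
\end{proof}

The ring $R$ has many zero divisors, and if $\bar uv=0$ then no choice of $f$ can make $f(\bar uv)$ nonzero.
The next lemma shows that this causes no trouble for large families.

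\begin{lemma}\label{knaster}
Let $\langle w_\alpha\mid\alpha\in A\rangle$ be a family of nonzero elements of $R$, with $|A|=\kappa$.
Then there is $A^*\in[A]^\kappa$ such that $\overline{w_\alpha}w_\beta\neq0$ for all $\alpha,\beta\in A^*$.
\end{lemma}
\begin{proof}
Each $\sigma:\kappa\to\{1,-1\}$ gives an $\F_9$-algebra homomorphism $\ev_\sigma:R\to\F_9$ with $x_\alpha\mapsto\sigma(\alpha)$,
and $\ev_\sigma$ commutes with conjugation.
A nonzero multilinear polynomial over $\F_9$ does not vanish at all points with coordinates $\pm1$.
So for each $\alpha\in A$ there is $\sigma_\alpha:\var(w_\alpha)\to\{1,-1\}$ such that $\ev_\sigma(w_\alpha)\neq0$ whenever $\sigma$ extends $\sigma_\alpha$.
By the $\Delta$-system lemma and the pigeonhole principle, there is $A^*\in[A]^\kappa$ such that the functions $\sigma_\alpha$, for $\alpha\in A^*$, have a common extension $\sigma$.
Then $\ev_\sigma(\overline{w_\alpha}w_\beta)\neq0$ for all $\alpha,\beta\in A^*$.
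\end{proof}

\subsection{A form with a dense subspace}

\begin{lemma}\label{nilpotent}
Let $\F$ be a countable field of characteristic different from $2$, and let $B$ be an alternating form on an $\F$-space $V$ of size $\kappa$.
Suppose that $W$ is an infinite-dimensional subspace of $V$, that $v_*\in V$, and that:
\begin{enumerate}
\item for every $X\in[V]^\kappa$, there are $u,v\in X$ with $B(u,v)=1$;
\item for every $X\in[W]^{<\kappa}$, there is $v\in X^\perp$ with $B(v_*,v)\neq0$;
\item $W^\perp=\{0\}$.
\end{enumerate}
Then $E=E(V,B)$ has a proper normal subgroup $H$ that is unconditionally closed and is contained in no proper algebraic subset of $E$.
\end{lemma}
\begin{proof}
Let $Y=\bigcup\{X^{\perp\perp}\mid X\in[W]^{<\kappa}\}$.
This is a directed union of subspaces, and it contains $W$. By (2), $v_*\notin Y$.
So $H=Y\times\F$ is a proper normal subgroup of $E$.

\begin{claim}
$H$ is unconditionally closed.
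\end{claim}
\begin{proof}
Fix a Hausdorff group topology on $E$.
Choose a neighborhood $U$ of $1$ such that $[g,h]\neq(0,2)$ for all $g,h\in U$.
By (1) and \eqref{comm}, the projection of $U$ to $V$ has size less than $\kappa$, and hence $|U|<\kappa$.

Let $g$ be in the closure of $H$. Then $g$ is in the closure of $H\cap gU$.
As $\kappa$ is regular, there is a single $X\in[W]^{<\kappa}$ with $H\cap gU\s X^{\perp\perp}\times\F$.
The latter set is the centralizer of $X^\perp\times\F$, so it is closed.
Hence $g\in X^{\perp\perp}\times\F\s H$.
\end{proof}

\begin{claim}
If every element of $H$ solves one of finitely many given equations over $E$, then so does every element of $E$.
\end{claim}
\begin{proof}
Consider the maps from $E$ to $E$ of the form
$$(v,a)\mapsto(mv+u_0,\ ma+B(v,u)+a_0),$$
with $m,a_0\in\F$ and $u_0,u\in V$.
They include the constant maps, the identity map and inversion.
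Since $B(v,v)=0$, they are closed under pointwise multiplication.
So the left-hand side of every equation has this form.
If $m\neq0$, then the equation has exactly one solution.
If $m=0$, then whether $(v,a)$ is a solution depends only on $B(v,u)$.

Let $u_1,\ldots,u_n$ be the vectors $u$ coming from those given equations that have $m=0$,
and define $T:V\to\F^n$ by $T(v)=(B(v,u_1),\ldots,B(v,u_n))$.
If a linear form with coefficients $a_1,\ldots,a_n$ vanishes on $T[W]$, then $\sum a_iu_i\in W^\perp=\{0\}$, and so the form vanishes on $T[V]$.
Thus $T[W]=T[V]$.

Now let $(v,a)\in E$.
As $W$ is infinite-dimensional, there are infinitely many $w\in W$ with $T(w)=T(v)$.
Choose one for which $(w,0)$ solves none of the given equations with $m\neq0$.
Since $(w,0)\in H$, it solves one with $m=0$, and then $(v,a)$ solves the same equation.
\end{proof}
By the second claim, the only algebraic set containing $H$ is $E$.
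\end{proof}

\section{A combinatorial interlude}\label{interlude}

\begin{definition}
For an infinite cardinal $\lambda$, the relation $\lambda^+\nrightarrow[\lambda^+]^2_\lambda$ asserts the existence of a coloring $c:[\lambda^+]^2\to\lambda$
that takes every value on $[A]^2$ for every $A\in[\lambda^+]^{\lambda^+}$.
\end{definition}

\begin{fact}\label{colorings}
The relation $\lambda^+\nrightarrow[\lambda^+]^2_\lambda$ holds if $\lambda$ is regular \textup{(Todorcevic \cite{Tod87})},
and it holds if $2^\lambda=\lambda^+$ \textup{(Erd\H{o}s, Hajnal and Rado \cite{EHR65})}.
\end{fact}

The next lemma plays the role of the pair of maps in \cite[\S4]{PR23}.
We need only one of the two subadditivity inequalities, and this allows $\lambda$ to be singular.

\begin{lemma}\label{schedule}
Suppose that $\kappa=\lambda^+$ and that $c$ witnesses $\kappa\nrightarrow[\kappa]^2_\lambda$.
Then there is a sequence $\langle\prec_\beta\mid\beta<\kappa\rangle$, with $\prec_\beta$ a well-ordering of $\beta$, that has the following property.
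For every $A\in[\kappa]^\kappa$, every family $\langle F_\alpha\mid\alpha\in A\rangle$ with $F_\alpha\in[\alpha]^{<\omega}$, and every $j<\lambda$,
there are $\alpha<\beta$ in $A$ such that:
\begin{itemize}
\item $c(\alpha,\beta)=j$;
\item $\xi\prec_\beta\alpha$ for all $\xi\in F_\alpha\cup F_\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta=\cf(\lambda)$. We begin with a standard construction.

\begin{claim}
There are sets $D^\beta_i\s\beta$, for $\beta<\kappa$ and $i<\theta$, such that:
\begin{enumerate}
\item $\langle D^\beta_i\mid i<\theta\rangle$ is $\s$-increasing, with union $\beta$;
\item $|D^\beta_i|<\lambda$;
\item if $\alpha\in D^\beta_i$, then $D^\alpha_i\s D^\beta_i$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix an increasing sequence $\langle\lambda_i\mid i<\theta\rangle$ of ordinals cofinal in $\lambda$.
If $\lambda$ is singular, take the $\lambda_i$ to be infinite cardinals.
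For each $\beta<\kappa$, fix an injection $\varphi_\beta:\beta\to\lambda$, and let $C^\beta_i=\{\alpha<\beta\mid\varphi_\beta(\alpha)<\lambda_i\}$.
By recursion on $\beta$, put
$$D^\beta_i=C^\beta_i\cup\bigcup\{D^\alpha_i\mid\alpha\in C^\beta_i\}.$$
Clauses (1) and (3) follow by induction on $\beta$.
So does (2): for regular $\lambda$ use regularity, and for singular $\lambda$ show that $|D^\beta_i|\le\lambda_i$.
\end{proof}

For $\alpha<\beta<\kappa$, let $e(\alpha,\beta)=\min\{i<\theta\mid\alpha\in D^\beta_i\}$.
For $\xi,\alpha<\beta$, declare that $\xi\prec_\beta\alpha$ if and only if
$$e(\xi,\beta)<e(\alpha,\beta),\qquad\text{or}\qquad e(\xi,\beta)=e(\alpha,\beta)\text{ and }\xi<\alpha.$$
This is a well-ordering of $\beta$.

Let $A$, $\langle F_\alpha\mid\alpha\in A\rangle$ and $j$ be given.
As $\theta<\kappa$, we may shrink $A$ so that, for a single $i<\theta$, we have $F_\alpha\s D^\alpha_i$ for all $\alpha\in A$.
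By the free set theorem, applied to $\beta\mapsto D^\beta_i\cap A$, we may also assume that $e(\alpha,\beta)>i$ for all $\alpha<\beta$ in $A$.
Now pick $\alpha<\beta$ in $A$ with $c(\alpha,\beta)=j$, and let $i^*=e(\alpha,\beta)$.

If $\xi\in F_\beta$, then $e(\xi,\beta)\le i<i^*$.
If $\xi\in F_\alpha$, then $\xi<\alpha$ and $\xi\in D^\alpha_i\s D^\alpha_{i^*}\s D^\beta_{i^*}$, so that $e(\xi,\beta)\le i^*$.
In both cases, $\xi\prec_\beta\alpha$.
\end{proof}

\section{A construction of the two groups}\label{construction}
We now prove the main technical result.

\begin{theorem}\label{core}
Suppose that $\lambda$ is an infinite cardinal, $\kappa=\lambda^+$, and $\kappa\nrightarrow[\kappa]^2_\lambda$. Then:
\begin{enumerate}
\item there is a real linear map $f:R\to\F_9$ satisfying $(\star)$;
\item for every countable field $\F$ of characteristic different from $2$, there are $V$, $B$, $W$ and $v_*$ as in Lemma~\ref{nilpotent}.
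\end{enumerate}
\end{theorem}

Fix a witness $c:[\kappa]^2\to\lambda$, and let $\langle\prec_\beta\mid\beta<\kappa\rangle$ be given by Lemma~\ref{schedule}.
Clause (1) is proved in Subsections \ref{requirements}--\ref{verification}, and Clause (2) in Subsection~\ref{secondform}.

\subsection{Requirements}\label{requirements}
For each $\alpha<\kappa$ we have $|R_{\alpha+1}|\le\lambda$, so we may fix an enumeration, possibly with repetitions,
$$R_{\alpha+1}\setminus R_\alpha=\{u_{\alpha,j}\mid j<\lambda\}.$$
Every $u\in R_{\alpha+1}\setminus R_\alpha$ can be written uniquely as $u=u^-+u^+x_\alpha$ with $u^-,u^+\in R_\alpha$, and then $u^+\neq0$.

\begin{definition}
Let $\alpha<\beta<\kappa$, and put $j=c(\alpha,\beta)$, $u=u_{\alpha,j}$ and $v=u_{\beta,j}$.
The pair $(\alpha,\beta)$ is \emph{active} if:
\begin{itemize}
\item[(a)] $\xi\prec_\beta\alpha$ for all $\xi\in(\var(u)\cap\alpha)\cup(\var(v)\cap\beta)$;
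\item[(b)] $\overline{u^+}\,v^+\neq0$.
\end{itemize}
In this case, we write $w_{\alpha,\beta}=\bar uv$.
\end{definition}

We shall define $f$ on the monomials, and extend it linearly, so that:
\begin{itemize}
\item[$(r)_1$] $f(x_s)\in\{0,1\}$ for all $s\in[\kappa]^{<\omega}$;
\item[$(r)_2$] $f(w_{\alpha,\beta})\neq0$ for every active pair $(\alpha,\beta)$.
\end{itemize}

A given monomial may occur in $w_{\alpha,\beta}$ for many different pairs, so the order in which the pairs are handled matters.
We well-order the pairs by letting $(\alpha,\beta)\lhd(\alpha',\beta')$ if $\beta<\beta'$, or if $\beta=\beta'$ and $\alpha\prec_\beta\alpha'$.
For $s\in[\kappa]^{<\omega}$ with $|s|\ge2$, let $\pi(s)$ be the pair $(\alpha,\beta)$ in which $\beta=\max(s)$ and $\alpha$ is the $\prec_\beta$-largest element of $s\setminus\{\beta\}$.

\begin{lemma}\label{triangular}
Suppose that $(\alpha,\beta)$ is active. Then:
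\begin{enumerate}
\item some monomial $x_s$ with $\pi(s)=(\alpha,\beta)$ occurs in $w_{\alpha,\beta}$;
\item if $x_s$ occurs in $w_{\alpha,\beta}$ and $|s|\ge2$, then $\pi(s)\unlhd(\alpha,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ and $v$ be as in the definition, and let $Q=\{\xi<\beta\mid\xi\prec_\beta\alpha\}$. Note that $\alpha,\beta\notin Q$.
We have
$$w_{\alpha,\beta}=\overline{u^-}\,v^-+\overline{u^+}\,v^-x_\alpha+\overline{u^-}\,v^+x_\beta+\overline{u^+}\,v^+x_\alpha x_\beta.$$
By (a), the elements $u^\pm$ and $v^\pm$ involve only variables with indices in $Q$.
Hence no monomial occurs in two of the four summands, and every $x_s$ occurring in $w_{\alpha,\beta}$ has $s\s Q\cup\{\alpha,\beta\}$.

Consider such an $s$ with $|s|\ge2$.
If $\beta\notin s$, then $\max(s)<\beta$.
If $\beta\in s$ and $\alpha\notin s$, then $s\setminus\{\beta\}\s Q$.
In both cases, $\pi(s)\lhd(\alpha,\beta)$.
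If $\alpha,\beta\in s$, then $\pi(s)=(\alpha,\beta)$, and by (b) this last case does occur.
\end{proof}

\subsection{The recursion}
Put $f(x_s)=0$ whenever $|s|\le1$.
By recursion along $\lhd$, at stage $(\alpha,\beta)$ we define $f(x_s)$ for all $s$ with $\pi(s)=(\alpha,\beta)$.

If $(\alpha,\beta)$ is not active, let all of these values be $0$.

If it is active, use Lemma~\ref{triangular}(1) to pick $s^*$ with $\pi(s^*)=(\alpha,\beta)$ such that $x_{s^*}$ has a nonzero coefficient $a$ in $w_{\alpha,\beta}$.
Put $f(x_s)=0$ for every other $s$ with $\pi(s)=(\alpha,\beta)$.
By Lemma~\ref{triangular}(2), $f$ is now defined on every monomial occurring in $w_{\alpha,\beta}$ except $x_{s^*}$.
So
$$f(w_{\alpha,\beta})=a\cdot f(x_{s^*})+b,$$
where $b\in\F_9$ is already determined.
As $a\neq0$, at least one of $b$ and $a+b$ is nonzero.
Choose $f(x_{s^*})\in\{0,1\}$ so that $f(w_{\alpha,\beta})\neq0$.

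This defines $f$, and both $(r)_1$ and $(r)_2$ hold. By $(r)_1$, $f$ is real.

\subsection{Verification}\label{verification}

\begin{lemma}
The map $f$ satisfies $(\star)$.
\end{lemma}
\begin{proof}
Let $X\in[R]^\kappa$.
Since each $R_\alpha$ has size at most $\lambda$, the set $A$ of all $\alpha<\kappa$ such that $X$ meets $R_{\alpha+1}\setminus R_\alpha$ has size $\kappa$.
Shrinking $A$, we may assume that there is a single $j<\lambda$ with $u_{\alpha,j}\in X$ for all $\alpha\in A$.
By Lemma~\ref{knaster}, we may also assume that
$$\overline{u_{\alpha,j}^+}\,u_{\beta,j}^+\neq0\qquad\text{for all }\alpha,\beta\in A.$$
Apply Lemma~\ref{schedule} to $A$, $j$ and the sets $F_\alpha=\var(u_{\alpha,j})\cap\alpha$.
We obtain $\alpha<\beta$ in $A$ such that $c(\alpha,\beta)=j$ and (a) holds.
Condition (b) holds by the choice of $A$, so $(\alpha,\beta)$ is active.
By $(r)_2$, the elements $u=u_{\alpha,j}$ and $v=u_{\beta,j}$ of $X$ satisfy $f(\bar uv)\neq0$.
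\end{proof}

\subsection{The second form}\label{secondform}
Let $\F$ be a countable field of characteristic different from $2$.
Let $V$ be an $\F$-space with basis $\langle y_\alpha\mid\alpha<\kappa\rangle$, and let $V_\beta$ be the span of $\{y_\alpha\mid\alpha<\beta\}$.
Fix enumerations
$$V_{\alpha+1}\setminus V_\alpha=\{v_{\alpha,j}\mid j<\lambda\}.$$
Partition $\kappa$ into four pieces $\{0\}$, $I_0$, $I_1$ and $J$, the last three of size $\kappa$, and put $I=I_0\cup I_1$.
For each $\alpha<\kappa$, choose $\ell<2$ with $\alpha\notin I_\ell$, and an injection $j\mapsto\beta(\alpha,j)$ from $\lambda$ into $I_\ell\setminus(\alpha+1)$.

To a pair $\alpha<\beta$ we attach an equation, according to the following rules:
\begin{itemize}
\item[$(q)_1$] if $\alpha$ and $\beta$ lie in the same piece: $B(v_{\alpha,j},v_{\beta,j})=1$, where $j=c(\alpha,\beta)$;
\item[$(q)_2$] if $\alpha\in I$ and $\beta\in J$: $B(y_\alpha,y_\beta)=0$;
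\item[$(q)_3$] if $\alpha=0$ and $\beta\in J$: $B(y_0,y_\beta)=1$;
\item[$(q)_4$] if $\beta=\beta(\alpha,j)$ for some $j<\lambda$: $B(v_{\alpha,j},y_\beta)=1$.
\end{itemize}
No pair falls under two of the rules, so each pair receives at most one equation.

\begin{lemma}
Some alternating form $B$ on $V$ satisfies all of these equations.
\end{lemma}
\begin{proof}
An alternating form is specified by arbitrary values $B(y_\alpha,y_\beta)$ for $\alpha<\beta$.
We choose them by recursion on $\beta$ and, for a fixed $\beta$, by recursion on $\alpha$.
If $(\alpha,\beta)$ has no equation, let the value be $0$.
Otherwise its equation prescribes $B(u,v)$, where $u=ay_\alpha+u'$ and $v=by_\beta+v'$ with $a,b\neq0$, $u'\in V_\alpha$ and $v'\in V_\beta$.
Now
$$B(u,v)=ab\,B(y_\alpha,y_\beta)+b\,B(u',y_\beta)+B(u,v'),$$
and the last two terms are already determined.
So exactly one value of $B(y_\alpha,y_\beta)$ satisfies the equation.
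\end{proof}

Let $W$ be the span of $\{y_\alpha\mid\alpha\in I\}$, and let $v_*=y_0$. We check the three conditions of Lemma~\ref{nilpotent}.

(1) Let $X\in[V]^\kappa$.
By the pigeonhole principle, there are $j<\lambda$ and $A\in[\kappa]^\kappa$, contained in a single piece, with $v_{\alpha,j}\in X$ for all $\alpha\in A$.
Pick $\alpha<\beta$ in $A$ with $c(\alpha,\beta)=j$, and apply $(q)_1$.

(2) Let $X\in[W]^{<\kappa}$.
Choose $\beta\in J$ so large that $X$ lies in the span of $\{y_\alpha\mid\alpha\in I\cap\beta\}$.
Then $y_\beta\in X^\perp$ by $(q)_2$, and $B(v_*,y_\beta)=1$ by $(q)_3$.

(3) Every nonzero vector is some $v_{\alpha,j}$, and by $(q)_4$ it is not orthogonal to $y_{\beta(\alpha,j)}\in W$.

This finishes the proof of Theorem~\ref{core}.

\begin{corollary}\label{corsucc}
If $\lambda$ is infinite, and either $\lambda$ is regular or $2^\lambda=\lambda^+$,
then there are groups of size $\lambda^+$ as described in Theorems \ref{thma} and \ref{thmb}.
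\end{corollary}
\begin{proof}
By Fact~\ref{colorings}, Theorem~\ref{core} applies.
Clause (1) and Lemma~\ref{solvable} give the first group, which is locally finite because it is solvable and periodic.
Clause (2), with $\F=\mathbb Q$ or $\F=\F_p$, and Lemma~\ref{nilpotent} give the second.
\end{proof}

\section{The strong limit case}\label{limits}
This section shows that a nontopologizable solvable group cannot have strong limit size.
We first locate a normal subgroup resembling the subgroup $E$ of Lemma~\ref{solvable}.

\begin{lemma}\label{findN}
Let $\mu$ be a strong limit cardinal, and let $G$ be a nontopologizable solvable group with $|G|\ge\mu$.
Then $G$ has a normal subgroup $N$ of finite exponent such that $|N|\ge\mu$, and $N'$ is finite and central in $N$.
\end{lemma}
\begin{proof}
Let $M$ be the last term of the derived series of $G$ that has size at least $\mu$, and let $N=C_M(M')$. This is a normal subgroup of $G$.
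Since $|M'|<\mu$ and $M/N$ embeds in the automorphism group of $M'$, we have $|M/N|<\mu$. Hence $|N|\ge\mu$.
Also, $N'\le M'\cap N\le Z(N)$.

By Lemma~\ref{sources}(1), $Z(N)$ is finite, say of order $d$.
For $x,y\in N$ we have $[x^d,y]=[x,y]^d=1$. Thus $x^d\in Z(N)$, and $x^{d^2}=1$.
\end{proof}

Given such $G$ and $N$, let $m$ be the exponent of $N$, and put $r=2m$.
For $K\le G$, let $\mathcal P_K$ be the group of maps from $N$ to $N$ that is generated, under pointwise multiplication, by the maps $x\mapsto x^g$ for $g\in K$.
If $\langle y_\xi\rangle$ is a sequence in $N$ indexed by ordinals and $t=\{\xi_1<\cdots<\xi_r\}$, write $y_t=y_{\xi_1}\cdots y_{\xi_r}$.

\begin{lemma}\label{polynomial}
Let $P\in\mathcal P_G$ and $z\in N$.
If $\langle y_n\mid n<\omega\rangle$ is a sequence in $N$ with $P(y_t)=z$ for all $t\in[\omega]^r$, then $z=1$.
\end{lemma}
\begin{proof}
We first show that there is a map $b_P:N\times N\to N'$, multiplicative in each variable, such that
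$$P(xy)=P(x)P(y)\,b_P(x,y)\qquad(x,y\in N).$$
For a generator of $\mathcal P_G$, take $b_P=1$.
Given $b_P$ and $b_Q$, take
$$b_{PQ}(x,y)=b_P(x,y)\,b_Q(x,y)\,[P(y),Q(x)].$$
This is multiplicative in each variable, since $N'$ is central and $P,Q$ are homomorphisms modulo $N'$.
As $\mathcal P_G$ has finite exponent, inverses need no separate treatment.

By induction, for $t=\{n_1<\cdots<n_r\}$ we get
$$z=P(y_t)=P(y_{n_1})\cdots P(y_{n_r})\prod\nolimits_{i<j}b_P(y_{n_i},y_{n_j}).$$
Comparing sets $t$ that differ in one element, we see that all the $P(y_n)$ lie in one coset of the finite group $N'$.
By Ramsey's theorem, we may pass to a subsequence on which $P(y_n)$ has a constant value $a$, and $b_P(y_n,y_{n'})$ has a constant value $b$ for $n<n'$.
Then $z=a^{2m}b^{m(2m-1)}=1$.
\end{proof}

\begin{theorem}\label{zariski}
If $G$ is an infinite solvable group, then $G\setminus\{1\}$ is not algebraic.
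In particular, every countably infinite solvable group is topologizable.
\end{theorem}
\begin{proof}
Suppose that $G\setminus\{1\}$ is algebraic.
Then $G$ is nontopologizable, so Lemma~\ref{findN} with $\mu=\aleph_0$ provides an infinite subgroup $N$ as above.
Moreover, there are finitely many equations $w_1(x)=1,\ldots,w_k(x)=1$ such that $1$ solves none of them, and every other element solves at least one.
Moving the constants to the right, we find $P_j\in\mathcal P_G$ with $w_j(x)=P_j(x)w_j(1)$ for all $x\in N$.

Take an injective sequence $\langle y_n\mid n<\omega\rangle$ in $N$.
Color $t\in[\omega]^r$ by $0$ if $y_t=1$, and otherwise by the least $j$ with $w_j(y_t)=1$.
By Ramsey's theorem, we may assume that the color is a constant $j$.
Two sets $t$ that differ only in their last element have different products $y_t$, so $j\neq0$.
Then $P_j(y_t)=w_j(1)^{-1}\neq1$ for all $t$, contradicting Lemma~\ref{polynomial}.

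The last assertion follows from Markov's theorem.
\end{proof}

\begin{theorem}\label{stronglimit}
If $\kappa$ is a strong limit cardinal, then every solvable group of size $\kappa$ is topologizable.
\end{theorem}
\begin{proof}
By Theorem~\ref{zariski}, we may assume that $\kappa$ is uncountable.
Suppose that $G$ is a counterexample, and let $N$ be given by Lemma~\ref{findN} with $\mu=\kappa$.

\begin{claim}
Every $K\le G$ with $|K|<\kappa$ normalizes a nontrivial subgroup $L\le G$ such that $|L|<\kappa$ and $L\cap K=\{1\}$.
\end{claim}
\begin{proof}
Let $\nu=|K|+\aleph_0$, so that $|\mathcal P_K|\le\nu<\kappa$.
Take an injective sequence $\langle y_\xi\mid\xi<\kappa\rangle$ in $N$, and color each $t\in[\kappa]^r$ by the set
$$\{(P,z)\in\mathcal P_K\times K\mid P(y_t)=z\}.$$
There are at most $2^\nu$ colors, and $\beth_{r-1}(2^\nu)^+<\kappa$.
By the Erd\H{o}s--Rado theorem, there is a homogeneous set $S$ of order type $\omega$.
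As in the previous proof, some $t\in[S]^r$ has $y_t\neq1$.

Let $L=\{P(y_t)\mid P\in\mathcal P_K\}$, the subgroup generated by the $K$-conjugates of $y_t$.
It is nontrivial, normalized by $K$, and of size at most $\nu$.
If $P(y_t)=z\in K$, then $P(y_{t'})=z$ for all $t'\in[S]^r$, by homogeneity. So $z=1$, by Lemma~\ref{polynomial}.
\end{proof}

Let $\theta=\cf(\kappa)$, and write $G=\bigcup_{\gamma<\theta}T_\gamma$ with $|T_\gamma|<\kappa$.
By recursion on $\gamma<\theta$, let $K_\gamma$ be the subgroup generated by $T_\gamma\cup\bigcup_{\delta<\gamma}(K_\delta\cup L_\delta)$,
and let $L_\gamma$ be given by the claim for $K_\gamma$.
This is possible, since $\gamma<\cf(\kappa)$ ensures that $|K_\gamma|<\kappa$.
Put
$$A_\gamma=\langle L_\delta\mid\gamma\le\delta<\theta\rangle.$$
The subgroups $A_\gamma$ are nontrivial and decreasing, and $K_\gamma$ normalizes $A_\gamma$.

Each $L_\delta$ normalizes all the later ones.
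So every nontrivial element of $A_\gamma$ is a product $l_1\cdots l_n$ with $n\ge1$, $l_i\in L_{\delta_i}\setminus\{1\}$ and $\gamma\le\delta_1<\cdots<\delta_n$.
Here $l_1\cdots l_{n-1}\in K_{\delta_n}$ and $l_n\notin K_{\delta_n}$, so the product lies outside $K_{\delta_n}$.
Thus $A_\gamma\cap K_\gamma=\{1\}$, and hence $\bigcap_{\gamma<\theta}A_\gamma=\{1\}$.
Every $g\in G$ normalizes $A_\gamma$ for all large enough $\gamma$.
Therefore $\{A_\gamma\mid\gamma<\theta\}$ is a base at $1$ for a nondiscrete Hausdorff group topology on $G$. This is a contradiction.
\end{proof}

\begin{corollary}
Assuming $\gch$, there is a nontopologizable solvable group of infinite size $\kappa$ if and only if $\kappa$ is a successor cardinal.
\end{corollary}
\begin{proof}
For a successor cardinal, use Corollary~\ref{corsucc}.
Under $\gch$ every other infinite cardinal is a strong limit, so Theorem~\ref{stronglimit} applies.
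\end{proof}

\end{document}
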